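\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\A}{\mathbb{A}}
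\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\ph}{\varphi}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Drinfeld Level Structures on Shtukas with Colliding Legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Drinfeld level structures on shtukas of any rank with any number of zeros, which may collide at the level. Their moduli spaces are normal local complete intersections, and all level maps down to Iwahori level are finite flat. This gives a moduli description of the normalisation for a cofinal system of levels. In rank two we prove flatness down to hyperspecial level, and in every rank we construct an action of the whole local group on the coherent cohomology of the integral tower.
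\end{abstract}

\maketitle

\section{Introduction}

Integral models of moduli spaces of shtukas give geometric access to the ramified places in the Langlands programme over function fields. At deep level there is a satisfactory theory when a single simple leg meets the level. The associated divisible module is then at most one-dimensional, and Drinfeld level structures yield regular models with finite flat level maps, see \cite{Dri74}, \cite{KM85} and, for shtukas, \cite{Bie22a}. For general groups and legs, \cite{Bie22b} constructs models with proper level maps. But it is essential to the theory over function fields that a shtuka can have many legs and that they can collide. As is pointed out in \cite[Section 1.1]{Bie26}, Drinfeld level structures have seemed to admit no good analogue in that situation.

The aim of this paper is to construct such an analogue for $\GL_r$ and an arbitrary number of zeros. We begin by describing the moduli problem.

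Let $X$ be a curve over $\Fq$ with a rational point $0$. We write $F$ for the local field at $0$ and $\pf$ for its maximal ideal, and we put $D_n=n[0]$. A \emph{shtuka} of rank $r$ with $d$ zeros over a scheme $S$ is a diagram
\[
\sigma^*\Ec \xrightarrow{\ \ph\ } \Ec' \xleftarrow{\ j\ } \Ec
\]
of vector bundles of rank $r$ on $X_S$, such that
\begin{itemize}
\item $\det(\ph)$ defines a relative effective Cartier divisor of degree $d$, the divisor of zeros, and
\item $\det(j)$ defines a relative effective Cartier divisor of degree $d$ disjoint from $0$, the divisor of poles.
\end{itemize}
Nothing is assumed about the position of the zeros or the type of $\ph$ at a multiple zero. Drinfeld shtukas are the case $d=1$. Near $0$ we identify $\Ec'$ with $\Ec$. An \emph{Iwahori structure} is a full flag $\Fc_\bullet$ in $\Ec|_{D_{1,S}}$ with $\ph(\sigma^*\Fc_i)\se\Fc_i$. On the line bundle $\Lc_i=\Fc_i/\Fc_{i-1}$, the map $\ph$ induces a section $\ph_i$ of $\Lc_i^{1-q}$. We denote by $\Sht_\vf$ the stack of shtukas and by $\Sht_\cf$ the stack of shtukas with Iwahori structure. The indices refer to the standard vertex and the standard alcove of the Bruhat--Tits building. Both stacks are smooth over $\Fq$, and $\Sht_\cf\to\Sht_\vf$ is projective.

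If $m$ zeros lie at $0$, the divisible module of the shtuka has dimension $m$. We therefore face the problem of defining full level structures in dimension greater than one, which is well known for $p$-divisible groups. The full sets of sections of \cite{KM85} do not give a flat moduli problem there \cite{CN90}. Special group schemes are treated in \cite{Wak16} and \cite{Gua20}, and the latter shows that no natural definition exists for all finite flat group schemes. The primitive elements of \cite{KW17} give flat models for a single torsion point, but these are not normal beyond the one-dimensional case. It is suggested in \cite{KW17} to combine primitive elements with parahoric models. Our definition follows this suggestion: we take Oort--Tate generators of the graded pieces of a flag, as is done at level $\Gamma_1(p)$ in \cite{HR12}, and lift them.

\begin{defn}[compare Definition \ref{defnLevel} for more general levels]
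\label{defnIntro}
A \emph{Drinfeld $\Gamma(\pf^n)$-level structure} on a shtuka with Iwahori structure is a linear map $\alpha\colon\Ec|_{D_{n,S}}\to\Oc_{D_{n,S}}^r$ whose reduction modulo $\pf$ sends $\Fc_\bullet$ into the standard flag, such that
\[
\alpha\circ\ph=\sigma^*\alpha \qquad\text{and}\qquad \alpha_i^{q-1}=\ph_i \quad (1\le i\le r).
\]
Here $\alpha_i\colon\Lc_i\to\Oc_S$ is the map induced on the $i$-th graded piece.
\end{defn}

Let $\Yc_{\Gamma(\pf^n)}$ be the resulting moduli stack. Away from $0$, that is, where no zero lies at $0$, it is the usual \'etale covering of level $\Gamma(\pf^n)$.

\begin{thm}[compare Proposition \ref{propFlat} and Theorem \ref{thmNormal}]
\label{thmIntroMain}
Let $r,d,n\ge1$.
\begin{enumerate}
\item The level maps $\Yc_{\Gamma(\pf^{n+1})}\to\Yc_{\Gamma(\pf^n)}\to\Sht_\cf$ are finite and flat.
\item The stack $\Yc_{\Gamma(\pf^n)}$ is a normal local complete intersection. In particular, it is the normalisation of $\Sht_\cf$ in the covering of level $\Gamma(\pf^n)$.
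\item It is regular wherever at most one zero, counted with multiplicity, lies at $0$. For $n\ge2$ it is singular at all other points.
\end{enumerate}
\end{thm}

There is no condition on the characteristic. For $d=1$ we recover Drinfeld's regular models. Part (1) is read off from the equations. The main point is normality, which holds because the zeros move independently. It fails when they are tied together, as they effectively are for a $p$-divisible group (Remark \ref{remExample}). By (3), for $d,n\ge2$ no regular model is finite over $\Sht_\cf$. So the theorem is of a different nature from the resolution results announced in \cite{JS26}, which would give level maps that are only proper.

In rank two the auxiliary flag can be removed. Unlike for one zero, flatness now depends on the type of level structure.

\begin{thm}[compare Theorem \ref{thmPanel} and Proposition \ref{propGamma0}]
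\label{thmIntroRank2}
Let $r=2$.
\begin{enumerate}
\item For all $d,n\ge 1$, the normalisation of $\Sht_\vf$ in the covering of level $\Gamma(\pf^n)$ is Gorenstein and finite flat over $\Sht_\vf$. The transition maps for varying $n$ are finite flat as well.
\item For $d\ge2$ and $q\ge3$, the normalisation of $\Sht_\vf$ in the covering of level $\Gamma_0(\pf^2)$ is not flat over $\Sht_\vf$.
\end{enumerate}
\end{thm}

Part (2) shows that the flatness theorem of \cite{Bie22a} for $\Gamma_0(\pf^n)$ does not extend as stated to colliding legs. Our flatness and normality results carry over to shtukas with ordered zeros and intermediate modifications (Corollary \ref{corOrdered}).

An important feature of Drinfeld's tower is that the whole group $\GL_r(F)$ acts on it. Our tower is attached to an alcove, and only the stabiliser of the alcove acts on it directly. The full symmetry reappears in cohomology.

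\begin{thm}[compare Theorem \ref{thmHecke}]
For all $r,d\ge1$ and $i\ge0$ there is a canonical smooth action of $\GL_r(F)$ on
\[
\varinjlim_n H^i(\Yc_{\Gamma(\pf^n)},\Oc).
\]
It extends the action of the Iwahori subgroup and is compatible with the Hecke action away from $0$.
\end{thm}

Both theorems rest on a comparison of the models attached to two adjacent alcoves. They admit contractions with fibres of dimension at most one to a common model. We show that these contractions are crepant and preserve coherent cohomology, by arguments familiar from the theory of flops, compare \cite{VdB04}. The simple connectivity of the building then identifies the cohomology for all alcoves.

For general groups, models of depth zero are studied in \cite{Tak25} and \cite{PR26}. Our method reaches arbitrary depth, but it uses that $\GL_r$ is the unit group of an algebra and that $\ph$ is integral at $0$. We do not treat other groups or poles at the level, and we make no claim about flatness over $\Sht_\vf$ for $r\ge3$.

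\subsection*{Organisation.}
Section 2 introduces the stacks of parahoric level and their local models. In Section 3 we define Drinfeld level structures and prove Theorem \ref{thmIntroMain}. Section 4 studies the maps to other parahoric levels and proves Theorem \ref{thmIntroRank2}. The Hecke action is constructed in Section 5.

\subsection*{Notation.}
The curve $X$ is smooth, projective and geometrically connected, and all schemes are over $\Fq$. We write $\Oc_0=\Fq[[\varpi]]$ for the completed local ring at $0$, so that $\pf=(\varpi)$ and $F=\Fq((\varpi))$. The symbol $\sigma$ denotes the $q$-Frobenius of a scheme $S$ and the map $\mathrm{id}_X\times\sigma$ of $X_S$. For a finitely generated $\Oc_0$-module $M$ and an $\Fq$-algebra $R$ we put $M_R=M\otimes_{\Oc_0}R[[\varpi]]$, with $\sigma$ acting through $R$. The integers $r,d\ge1$ are fixed and omitted from the notation.

\section{Moduli spaces of shtukas with parahoric level structures}

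We describe parahoric structures by means of hereditary orders, so that the Frobenius at $0$ is an element of a ring. We then show that this element can be deformed freely.

\subsection{Shtukas with several zeros.}

A facet $\ff$ of the reduced Bruhat--Tits building of $\GL_r(F)$ corresponds to a periodic chain of lattices in $F^r$. Let $\Lambda_\ff\se M_r(F)$ be the order of endomorphisms preserving every lattice of the chain, and let $\Pf_\ff$ be its radical. Then
\[
\bar\Lambda_\ff:=\Lambda_\ff/\Pf_\ff\cong\prod_s M_{r_s}(\Fq),
\]
where $\sum_s r_s=r$, and $\sum_s(r_s-1)$ is the codimension of $\ff$. We call the factors \emph{blocks}. We write $\ff\prec\ff'$ if $\ff$ lies in the closure of $\ff'$. In that case
\begin{equation}
\label{eqnOrders}
\Pf_\ff\se\Pf_{\ff'}\se\Lambda_{\ff'}\se\Lambda_\ff.
\end{equation}
For the standard vertex we have $\Lambda_\vf=M_r(\Oc_0)$. For the standard alcove, $\Lambda_\cf$ consists of the integral matrices that are upper triangular modulo $\varpi$.

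Let $\Dc_\ff$ be the sheaf of orders on $X$ which is $M_r(\Oc_X)$ outside $0$ and has completion $\Lambda_\ff$ at $0$. An \emph{$\ff$-bundle} over $S$ is a right $\Dc_\ff\boxtimes\Oc_S$-module that is locally free of rank one. A map of $\ff$-bundles is locally given by a matrix, whose determinant is well defined up to a unit.

\begin{defn}
An \emph{$\ff$-shtuka} over $S$ is a diagram $\sigma^*\Ec\xrightarrow{\ph}\Ec'\xleftarrow{j}\Ec$ of $\ff$-bundles such that $\det(\ph)$ and $\det(j)$ define relative effective Cartier divisors of degree $d$ on $X_S$, the second of which is disjoint from $0$. We denote the stack of $\ff$-shtukas by $\Sht_\ff$.
\end{defn}

For $\ff=\vf$ and $\ff=\cf$ these are the stacks of the introduction: to a vector bundle, possibly with a flag at $0$, one attaches the sheaf of (flag-preserving) maps from $\Oc^r$ into it. As in \cite{Dri87}, $\Sht_\ff$ is the intersection of a Hecke stack with the graph of Frobenius, and hence a Deligne--Mumford stack locally of finite type over $\Fq$. Extension of scalars gives maps $\Sht_{\ff'}\to\Sht_\ff$ for $\ff\prec\ff'$.

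Let $\widehat\Ec$ be the completion of $\Ec$ along $0$, which $j$ identifies with that of $\Ec'$. \'Etale locally on $S=\Spec R$ it has a generator $e$ over $\Lambda_{\ff,R}$. We define the \emph{matrix} $A\in\Lambda_{\ff,R}$ of the shtuka by
\[
\ph(\sigma^*e)=eA,
\]
and write $\bar A$ for its image in $\bar\Lambda_\ff\otimes R$. Replacing $e$ by $eg$ replaces $A$ by $g^{-1}A\sigma(g)$. At a geometric point we denote by $m$ the $\varpi$-adic valuation of $\det A$. It is the number of zeros at $0$.

\subsection{Local models.}

Fix an integer $N>d$. Let $\A_\ff$ be the affine space with $\A_\ff(R)=(\Lambda_\ff/\varpi^N\Lambda_\ff)_R$. Let $\Sht^\square_\ff\to\Sht_\ff$ parametrise the generators of $\widehat\Ec/\varpi^N\widehat\Ec$. This is a torsor under a smooth group. The following is a variant of the smoothness of restriction to a finite subscheme, as in \cite{Laf02} and \cite{GL17}.

\begin{prop}
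\label{propLocalModel}
The map $\Sht_\ff^\square\to\A_\ff$ given by the matrix is smooth. Consequently, $\Sht_\ff$ is smooth over $\Fq$, the open substack $\Sht^\circ_\ff$ where $m=0$ is dense, and the locus where $m\ge2$ has codimension at least two.
\end{prop}

\begin{proof}
We check the infinitesimal criterion. Let $R$ be a local Artin ring with algebraically closed residue field, and let $I\se R$ be an ideal of square zero. Suppose we are given a point of $\Sht_\ff^\square(R/I)$ and a lift of its image to $\A_\ff(R)$. Extend the given generator to a generator $e$ of $\widehat\Ec$, and choose a lift $\tilde A\in\Lambda_{\ff,R}$ of the matrix that has the prescribed reduction modulo $\varpi^N$. Its determinant is a unit in $R((\varpi))$.

The Frobenius of $R$ factors through a map $R/I\to R$. Pulling back $(\Ec,e)$ along this map gives a pair $(\Ec'',e'')$ over $R$, and every lift of $(\Ec,e)$ to $R$ has Frobenius pullback $(\Ec'',e'')$. Define a lift $\tilde\Ec'$ of $\Ec'$ by modifying $\Ec''$ as follows. At $0$ take the lattice generated by $\tilde e=e''\tilde A^{-1}$. At each other zero, lift the matrix describing the modification arbitrarily. Next, lift the matrices describing $j$ at the poles to obtain $\tilde\Ec\se\tilde\Ec'$. Since $(\tilde\Ec,\tilde e)$ lifts $(\Ec,e)$, its Frobenius pullback is $(\Ec'',e'')$. We have thus lifted the shtuka, and its matrix is $\tilde A$.

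The remaining assertions can be checked on $\A_\ff$. There the locus $m\ge1$ is the union of the irreducible divisors on which one block of $\bar A$ is singular. Each of them contains a point with $m=1$, given by a diagonal matrix in a basis adapted to the lattice chain.
\end{proof}

\begin{remark}
\label{remExist}
By Lang's theorem for the Jacobian, rank one shtukas over $\overline{\mathbb F}_q$ exist for any divisors of zeros and poles of equal degree. Taking direct sums shows that all values $0\le m\le d$ occur. It also shows that for $r=2$ and $d\ge2$ there are points of $\Sht_\vf$ with $\bar A=0$.
\end{remark}

\subsection{Level structures away from $0$.}

Over $\Sht_\ff^\circ$ the matrix $A$ is a unit. By Lang's theorem, the isomorphisms $\alpha\colon\widehat\Ec\to\Lambda_{\ff,R}$ with $\alpha\circ\ph=\sigma^*\alpha$ form a pro-\'etale $\Lambda_\ff^\times$-torsor $\Sht^\circ_\infty\to\Sht_\ff^\circ$. In terms of $x=\alpha(e)$, the condition reads $\sigma(x)=xA$.

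By Beauville--Laszlo gluing, a point of $\Sht_\infty^\circ$ amounts to the restriction of a shtuka to $X\setminus\{0\}$ together with such a trivialisation $\alpha$ over the punctured disc. Hence $\Sht_\infty^\circ$ does not depend on $\ff$, and $\GL_r(F)$ acts on it by $\alpha\mapsto g\alpha$. For an open subgroup $K\se\Lambda_\ff^\times$, the quotient $\Sht^\circ_K=K\backslash\Sht_\infty^\circ$ is finite \'etale over $\Sht_\ff^\circ$.

\begin{defn}
We denote by $\Sht_{\ff,K}$ the normalisation of $\Sht_\ff$ in $\Sht_K^\circ$.
\end{defn}

Replacing the lattice $\widehat\Ec$ by $\widehat\Ec g^{-1}$ defines an isomorphism $\Sht_\ff\to\Sht_{g\ff}$, which is compatible with the action of $g$ on $\Sht^\circ_\infty$. We obtain isomorphisms
\begin{equation}
\label{eqnTransport}
g\colon\Sht_{\ff,K}\xrightarrow{\ \cong\ }\Sht_{g\ff,\,gKg^{-1}},
\end{equation}
compatible with products in $\GL_r(F)$ and with the maps that change $\ff$ or $K$. In particular, results on the standard alcove apply to every alcove.

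\section{Drinfeld level structures over Iwahori level}

In this section we write $\Lambda=\Lambda_\cf$ and $\Pf=\Pf_\cf$. The diagonal entries modulo $\varpi$ are ring homomorphisms $t_i\colon\Lambda\to\Fq$, and they identify $\Lambda/\Pf$ with $\Fq^r$. Let $J$ be an open right ideal of $\Lambda$ contained in $\Pf$. Then
\[
K=1+J
\]
is a compact open subgroup of $\GL_r(F)$. The choice $J=\varpi^nM_r(\Oc_0)$ gives $\Gamma(\pf^n)$, and the powers of $\Pf$ give the Moy--Prasad filtration of the Iwahori subgroup.

\subsection{Flatness of the level maps.}

For a $\cf$-shtuka, $\widehat\Ec/\widehat\Ec\Pf$ is a direct sum of line bundles $\Lc_1,\dots,\Lc_r$ on $S$. The map $\ph$ induces maps $\ph_i\colon\Lc_i^q\to\Lc_i$.

\begin{defn}
\label{defnLevel}
A \emph{Drinfeld $K$-level structure} on a $\cf$-shtuka over $S$ is a map of right $\Lambda\otimes\Oc_S$-modules $\alpha\colon\widehat\Ec\to(\Lambda/J)\otimes\Oc_S$ with $\alpha\circ\ph=\sigma^*\alpha$, such that the induced maps $\alpha_i\colon\Lc_i\to\Oc_S$ satisfy $\alpha_i^{q-1}=\ph_i$. We denote the stack of $\cf$-shtukas with Drinfeld $K$-level structure by $\Yc_K$.
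\end{defn}

Given a generator $e$, a level structure is an element $x=\alpha(e)\in(\Lambda/J)_R$ with
\begin{equation}
\label{eqnLevel}
\sigma(x)=xA\qquad\text{and}\qquad t_i(x)^{q-1}=t_i(A)\quad(1\le i\le r).
\end{equation}
For $K=\Gamma(\pf^n)$, the element $x$ is the matrix of the map in Definition \ref{defnIntro}. Recall that a morphism is \emph{syntomic} if it is flat and a local complete intersection.

\begin{prop}
\label{propFlat}
Let $J'\se J\se\Pf$ be open right ideals, and put $K'=1+J'$. The level maps $\Yc_{K'}\to\Yc_K\to\Sht_\cf$ are finite and syntomic, of degrees $[K:K']$ and $[\Lambda^\times:K]$. The restriction of $\Yc_K$ to $\Sht^\circ_\cf$ is $\Sht_K^\circ$.
\end{prop}

\begin{proof}
We may work over a ring $R$ over which a generator $e$ exists. If $J=\Pf$, the first equation in \eqref{eqnLevel} follows from the others. The level structures are then parametrised by the algebra
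\[
R[T_1,\dots,T_r]/\bigl(T_i^{q-1}-t_i(A)\bigr),
\]
which is finite syntomic of degree $(q-1)^r=[\Lambda^\times:1+\Pf]$.

Now let $x$ be a $K$-level structure, and choose any lift $x_0\in(\Lambda/J')_R$. The last $r$ equations in \eqref{eqnLevel} only involve $x$ modulo $\Pf$. So the $K'$-level structures above $x$ are the elements $x_0+y$ with $y\in(J/J')_R$ and
\begin{equation}
\label{eqnLift}
\sigma(y)=yA+\bigl(x_0A-\sigma(x_0)\bigr).
\end{equation}
All three terms lie in $(J/J')_R$. With respect to an $\Fq$-basis of $J/J'$, this is a system $y_a^q=\ell_a(y)$ in which each $\ell_a$ has degree at most one. The leading terms $y_a^q$ are monic and involve distinct variables. Hence the algebra defined by the system is free over $R$, with basis the monomials whose exponents are less than $q$. It is therefore syntomic of degree $|J/J'|=[K:K']$.

Reduction of $x$ modulo $J$ defines a map $\Sht_K^\circ\to\Yc_K$. It is injective on geometric fibres: if $ux\equiv x$ modulo $J$ with $u\in\Lambda^\times$ and $x$ a unit, then $u-1\in J$. So over $\Sht_\cf^\circ$ the number of points in a geometric fibre of $\Yc_K$ equals its degree. Thus $\Yc_K$ is \'etale there, and the map is an isomorphism.
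\end{proof}

\subsection{Normality and the regular locus.}

We first put the matrix into a convenient form. Let $k$ be an algebraically closed field.

\begin{lem}
\label{lemFitting}
Let $A\in\Lambda_k$. Let $\varepsilon\in\Lambda$ be the diagonal idempotent whose $i$-th entry is $1$ if $t_i(A)\ne0$ and $0$ otherwise, and put $\eta=1-\varepsilon$. There is $g\in\Lambda_k^\times$ such that
\[
g^{-1}A\sigma(g)=\varepsilon+A'\qquad\text{with }A'\in\eta\Pf_k\eta.
\]
\end{lem}

\begin{proof}
Let $\varpi L=L_0\se L_1\se\dots\se L_r=L=k[[\varpi]]^r$ be the standard lattice chain. The semilinear operator $\Phi=A\sigma$ preserves every $L_i$. The Fitting decomposition $L_i=L_i^{\mathrm{et}}\oplus L_i^{\mathrm{nil}}$, into parts on which $\Phi$ is bijective and topologically nilpotent, is compatible with the inclusions. By Lang's theorem, $L_i^{\mathrm{et}}$ is generated by vectors fixed by $\Phi$.

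On $L_i/L_{i-1}$ the operator $\Phi$ acts as $t_i(A)\sigma$. So we can choose $g_i\in L_i\setminus L_{i-1}$ that is fixed by $\Phi$ if $t_i(A)\neq0$ and lies in $L_i^{\mathrm{nil}}$ otherwise. The matrix $g$ with columns $g_i$ lies in $\Lambda_k^\times$. Its columns of the first kind span $L^{\mathrm{et}}$, and the others span $L^{\mathrm{nil}}$. Hence $g^{-1}A\sigma(g)=\varepsilon+A'$ with $A'\in\eta\Lambda_k\eta$, and $t_i(A')=0$ for all $i$.
\end{proof}

\begin{thm}
\label{thmNormal}
Let $J\se\Pf$ be an open right ideal and $K=1+J$.
\begin{enumerate}
\item The stack $\Yc_K$ is regular at every point with $m\le1$.
\item If $J\se\varpi\Pf$, then $\Yc_K$ is singular at every point with $m\ge2$.
\item The stack $\Yc_K$ is a normal local complete intersection, and $\Yc_K=\Sht_{\cf,K}$.
\end{enumerate}
\end{thm}

The hypothesis of (2) holds for $K=\Gamma(\pf^n)$ with $n\ge2$.

\begin{proof}
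Choose $N>d$ with $\varpi^N\Lambda\se J$. Let $\M_J$ be the affine scheme of pairs $(A,x)$, with $A\in\A_\cf(R)$ and $x\in(\Lambda/J)_R$, that satisfy \eqref{eqnLevel}. Then
\[
\Yc_K\times_{\Sht_\cf}\Sht_\cf^\square=\M_J\times_{\A_\cf}\Sht_\cf^\square.
\]
By Proposition \ref{propLocalModel}, it suffices to prove (1) and (2) for a geometric point $(A,x)\in\M_J(k)$ with $m\le d$. We lift $A$ to $\Lambda_k$.

We first normalise the point. The substitution $(A,x)\mapsto(g^{-1}A\sigma(g),xg)$ is an automorphism of $\M_{J,k}$. So by Lemma \ref{lemFitting} we may assume that $A=\varepsilon+A'$. Then $\sigma(x\eta)=(x\eta)A'$, and iterating shows that $\sigma^s(x\eta)\in(\Lambda/J)_k\Pf_k^s$ for every $s$. Hence $x\eta=0$. It follows that $x=x\varepsilon$ and $\sigma(x)=x$, so $x$ has a lift $\tilde x\in\Lambda\varepsilon$. By \eqref{eqnLevel}, the element $u=\tilde x+\eta$ is a unit of $\Lambda$, and $\tilde x=u\varepsilon$. Left multiplication by $u^{-1}$ identifies $\M_J$ with $\M_{u^{-1}J}$, and $u^{-1}J$ satisfies the same hypotheses as $J$. We may therefore assume that
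\[
A=\varepsilon+A'\qquad\text{and}\qquad x=\varepsilon.
\]

Write $\Lambda=\tf\oplus\Pf$, where $\tf$ consists of the constant diagonal matrices, and let $\pr\colon\Lambda/J\to\Pf/J$ be the projection. The scheme $\M_J$ is defined by the equations
\[
f_i=t_i(A)-t_i(x)^{q-1}=0\quad(1\le i\le r),\qquad f=\pr\bigl(xA-\sigma(x)\bigr)=0,
\]
because the remaining components of $xA-\sigma(x)$ are $t_i(x)f_i$. These are $\dim_{\Fq}\Lambda/J$ equations. By the proof of Proposition \ref{propFlat}, this number is the codimension of $\M_J$. Hence $\M_J$ is regular at our point if and only if the differential of $(f_1,\dots,f_r,f)$ is surjective there.

The differential of $\sigma$ vanishes, so
\[
df(\dot A,\dot x)=\pr(\dot xA+\varepsilon\dot A).
\]
For $\dot x=0$ and $\dot A\in\tf_k$ we have $df=0$, while $(df_1,\dots,df_r)$ takes arbitrary values. Thus only the surjectivity of $df$ matters. Put $\Lambda'=\eta\Lambda_k\eta$. This is an Iwahori order in a matrix algebra of size $h=\operatorname{rk}\eta$, with radical $\Pf'=\eta\Pf_k\eta$. Since $\varepsilon A=\varepsilon$ and $\eta A=A'$, we have
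\[
\Lambda_kA+\varepsilon\Lambda_k=\Lambda_k\varepsilon+\varepsilon\Lambda_k+\Lambda'A'.
\]
Therefore
\[
\coker(df)\cong\Pf'/(\Lambda'A'+\eta J_k\eta).
\]
Right multiplication by $A'$ on the lattice $\Lambda'$ has determinant $(\det A)^h$, so $\Lambda'/\Lambda'A'$ has dimension $hm$. As $\Lambda'/\Pf'$ has dimension $h$, we find
\[
\dim_k\Pf'/\Lambda'A'=h(m-1).
\]
Moreover, $h=0$ if and only if $m=0$. For $m\le1$ the cokernel thus vanishes, which proves (1). For $m\ge2$ the $k[[\varpi]]$-module $\Pf'/\Lambda'A'$ is non-zero, and so is its reduction modulo $\varpi$. If $J\se\varpi\Pf$, this reduction is a quotient of $\coker(df)$. This proves (2).

Finally, $\Yc_K$ is syntomic over the smooth stack $\Sht_\cf$, so it is a local complete intersection. By (1), flatness and Proposition \ref{propLocalModel}, it is regular in codimension one. Serre's criterion shows that it is normal. It is finite over $\Sht_\cf$ and contains $\Sht^\circ_K$ as a dense open substack, so it is the normalisation.
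\end{proof}

\begin{remark}
\label{remExample}
Let $r=2$ and $K=\Gamma(\pf)$. Write $x=\left(\begin{smallmatrix}T_1&y\\0&T_2\end{smallmatrix}\right)$, and let $b$ be the upper right entry of $A$ modulo $\varpi$. Up to a smooth factor, $\M_J$ is the hypersurface
\[
y^q-T_2^{q-1}y=T_1b
\]
in $\A^4$, which has an isolated singularity. Now restrict to the family $A=(\varpi-\zeta)\cdot1$, in which two zeros move together. The equations become $T_1^{q-1}=T_2^{q-1}=-\zeta$ and $y^q=-\zeta y$. This is a union of $q(q-1)$ lines through the origin, and it is not normal. The family is the analogue of $\mu_p\times\mu_p$ over $\mathbb Z_p$.
\end{remark}

\section{Level maps to other parahoric levels}

We now forget the flag, or a part of it. Let $\ff\prec\cf$, and let $J\se\Pf_\ff$ be an open right ideal of $\Lambda_\ff$. By \eqref{eqnOrders}, the results of Section 3 apply to $K=1+J$. We study the map
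\[
\pi\colon\Yc_K=\Sht_{\cf,K}\longrightarrow\Sht_\ff.
\]

\subsection{Forgetting the flag.}

We identify $\bar\Lambda_\ff$ with a product of matrix algebras so that the image $\bfr$ of $\Lambda_\cf$ consists of the upper triangular elements. Let $B$ be the algebraic group of units of $\bfr$, and let $\Fl$ be the product of the full flag varieties of the blocks. By a \emph{chart} we mean an affine scheme $S$, \'etale over $\Sht_\ff$, together with a generator $e$ of $\widehat\Ec$.

Over a chart, $S'=S\times_{\Sht_\ff}\Sht_\cf$ is the closed subscheme of $\Fl_S$ of those $gB$ with $g^{-1}\bar A\sigma(g)\in\bfr$. In other words, it is the scheme of flags stable under $\bar A\sigma$. A level structure extends uniquely to a $\Lambda_\ff$-linear map with values in $\Lambda_\ff/J$. Let $x$ be its value on $e$. Then $Y=S\times_{\Sht_\ff}\Yc_K$ is the scheme of pairs $(gB,x)$ with $gB\in S'$ and
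\begin{equation}
\label{eqnFlagged}
\sigma(x)=xA,\qquad \bar xg\in\bfr,\qquad t_i(\bar xg)^{q-1}=t_i\bigl(g^{-1}\bar A\sigma(g)\bigr).
\end{equation}
In particular, $Y$ is a closed subscheme of $\Fl\times V\times S$, where $V$ is the affine space attached to $\Lambda_\ff/J$.

\begin{lem}
\label{lemForget}
The map $\pi$ is proper and representable, and it has the following properties.
\begin{enumerate}
\item The relative spectrum of $\pi_*\Oc$ is $\Sht_{\ff,K}$.
\item We have $R^i\pi_*\Oc=0$ for $i\ge\max\{1,\dim\Fl\}$.
\item Let $Z\se\Sht_\ff$ be the closed locus where some block of $\bar A$ has corank at least two. Then $\pi$ is finite over the complement of $Z$, and $\pi^{-1}(Z)$ has codimension at least three in $\Yc_K$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $Y\to S'$ is finite and $S'\to S$ is projective. Assertion (1) holds because $\Yc_K$ is normal and contains $\Sht_K^\circ$ as a dense open substack.

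The structure sheaf of $\Fl\times V\times S$ has no higher cohomology. The ideal sheaf of $Y$ has no cohomology in degrees above $\dim\Fl$, since $V\times S$ is affine. The long exact sequence gives (2).

For (3), consider a $\sigma$-linear endomorphism of $k^s$ whose kernel has dimension at most one. A stable subspace is the sum of its intersections with the bijective part and the nilpotent part. The first summand is spanned by fixed vectors. The second is the kernel of a power of the endomorphism, since the nilpotent part has at most one Jordan block. Hence there are finitely many stable subspaces, and $\pi$ is finite outside $Z$.

By Propositions \ref{propLocalModel} and \ref{propFlat}, the codimension of $\pi^{-1}(Z)$ can be bounded in $\bfr$. An upper triangular matrix of corank at least two has two vanishing diagonal entries. The vanishing of two given diagonal entries defines a linear subspace of codimension two. This subspace contains a matrix of corank one, namely the nilpotent Jordan block. So the locus of corank at least two has codimension at least three.
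\end{proof}

\subsection{Flatness for facets of codimension one.}

In rank two the facets of codimension one are the vertices. The following theorem therefore contains Theorem \ref{thmIntroRank2}(1).

\begin{thm}
\label{thmPanel}
Let $\ff\prec\cf$ have codimension one, let $J\se\Pf_\ff$ be an open right ideal of $\Lambda_\ff$, and put $K=1+J$.
\begin{enumerate}
\item The map $\rho\colon\Sht_{\cf,K}\to\Sht_{\ff,K}$ satisfies $R\rho_*\Oc=\Oc$.
\item The stack $\Sht_{\ff,K}$ is Gorenstein and finite flat over $\Sht_\ff$.
\item If $J'\se J$ is another open right ideal of $\Lambda_\ff$, then $\Sht_{\ff,1+J'}\to\Sht_{\ff,K}$ is finite flat.
\end{enumerate}
\end{thm}

\begin{proof}
One block has size two and the others have size one, so $\Fl=\PP^1$. Hence (1) follows from parts (1) and (2) of Lemma \ref{lemForget}.

For (2) we work over a chart $S$. We claim that the relative dualising sheaf $\omega_{Y/S}$ is trivial. Let
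\[
0\to\Lc\to\Oc^2\to\Qc\to0,\qquad \Lc=\Oc(-1),\quad\Qc=\Oc(1),
\]
be the tautological sequence on $\PP^1_S$, and let $A_0$ be the block of $\bar A$ of size two. The scheme $S'$ is the zero locus of the map $\sigma^*\Lc\to\Qc$ induced by $A_0$. This is a section of $\Oc(q+1)$. It is a non-zero-divisor, because $S$ is smooth and $A_0$ is generically invertible. By adjunction, $\omega_{S'/S}=\Oc(q-1)$.

We build $Y$ from $S'$ by solving \eqref{eqnFlagged} in stages. Consider a divisor in a torsor under a line bundle $\Nc$, cut out by a monic equation of degree $s$ with values in $\Nc^s$. Its relative dualising sheaf is $\Nc^{s-1}$. Let $\xi_1,\xi_2$ be the rows of the block of $\bar x$ of size two. The condition $\bar xg\in\bfr$ says that $\xi_2$ vanishes on $\Lc$. The stages are as follows.
\begin{itemize}
\item The restriction $\xi_1|_\Lc$ is a section of $\Lc^{-1}$ with prescribed $(q-1)$-st power. This contributes $\Oc(q-2)$.
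\item The row $\xi_2$ is a section of $\Qc^{-1}$ with prescribed $(q-1)$-st power. This contributes $\Oc(2-q)$, and the equation $\sigma(\xi_2)=\xi_2A_0$ follows.
\item The extensions $\xi_1$ of $\xi_1|_\Lc$ form a torsor under $\Qc^{-1}$. The equation $\sigma(\xi_1)=\xi_1A_0$ already holds on $\sigma^*\Lc$, so it has values in $\Qc^{-q}$. This contributes $\Oc(1-q)$.
\item The blocks of size one, and the lift from $\bar x$ to $x$, are complete intersections in trivial vector bundles. For the lift we use \eqref{eqnLift}, with $x_0$ given by an $\Fq$-linear section of $\Lambda_\ff/J\to\bar\Lambda_\ff$. These stages contribute the trivial bundle.
\end{itemize}
The degrees add up to $(q-1)+(q-2)+(2-q)+(1-q)=0$, which proves the claim.

Put $\Ac=\pi_*\Oc_Y=R\pi_*\Oc_Y$. Grothendieck duality gives an $\Ac$-linear isomorphism
\[
R\mathcal{H}om_{\Oc_S}(\Ac,\Oc_S)\cong R\pi_*\omega_{Y/S}\cong\Ac.
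\]
Thus $\mathcal{E}xt^i(\Ac,\Oc_S)=0$ for $i>0$. As $S$ is regular, $\Ac$ is locally free. The same isomorphism shows that the dualising module of $\Ac$ over $\Oc_S$ is free of rank one over $\Ac$. This proves (2).

For (3), let $Y'$ be the scheme attached to $J'$. By \eqref{eqnLift}, again with $x_0$ given by a linear section, the direct image of $\Oc_{Y'}$ is a globally free $\Oc_Y$-module. So its direct image on $S$ is a free $\Ac$-module.
\end{proof}

We record the variant with ordered zeros. Let $\widetilde{\Sht}_\ff$ be the stack of $\ff$-shtukas together with a factorisation of $\ph$ into $d$ maps of $\ff$-bundles, each with a divisor of zeros of degree one.

\begin{cor}
\label{corOrdered}
Let $\ff$ have codimension at most one, let $J\se\Pf_\ff$ be an open right ideal of $\Lambda_\ff$, and put $K=1+J$. Then $\widetilde{\Sht}_\ff\times_{\Sht_\ff}\Sht_{\ff,K}$ is normal. Thus the normalisation of $\widetilde{\Sht}_\ff$ at level $K$ is finite flat over $\widetilde{\Sht}_\ff$.
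\end{cor}

\begin{proof}
Choose $N>d$ with $\varpi^N\Lambda_\ff\se J$, and pass to the torsor of generators modulo $\varpi^N$ of $\widehat\Ec$ and of the intermediate bundles. The proof of Proposition \ref{propLocalModel} shows that the matrices of the $d$ factors define a smooth map to $\A_\ff^d$. So the stack in question is finite flat over a smooth stack, and hence Cohen--Macaulay.

Normalisation commutes with smooth base change. Therefore the pullback of $\Sht_{\ff,K}$ to $\Sht_\ff^\square$ comes from a normal scheme finite over $\A_\ff$, namely the normalisation in the Lang covering of level $K$. The product map $\A_\ff^d\to\A_\ff$ is smooth wherever at most one factor is a non-unit, and the complement of this locus has codimension at least two. Hence our stack is regular in codimension one, and Serre's criterion applies.
\end{proof}

\begin{remark}
For $d=1$ the locus $Z$ in Lemma \ref{lemForget} is empty, so $\Yc_{\Gamma(\pf^n)}=\Sht_{\vf,\Gamma(\pf^n)}$, and this stack is regular by Theorem \ref{thmNormal}. The proofs are unchanged if the pole is fixed at a point different from $0$. The stack of full Drinfeld level structures in \cite[Section 4]{Bie22a} is regular and finite flat over the same base. So it is also the normalisation, and the two moduli problems agree.
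\end{remark}

\subsection{$\Gamma_0(\pf^2)$-level structures.}

Let $r=2$, and let $\Gamma_0(\pf^2)\se\GL_2(\Oc_0)$ be the group of matrices that are upper triangular modulo $\pf^2$. The next proof uses the ring attached to a binary form, compare \cite{Woo11}.

\begin{prop}
\label{propGamma0}
If $d\ge2$ and $q\ge3$, then $\Sht_{\vf,\Gamma_0(\pf^2)}\to\Sht_\vf$ is not flat.
\end{prop}

\begin{proof}
We view $\vf$-shtukas as diagrams of vector bundles of rank two. By Remark \ref{remExist}, there is a chart $S$ on which $Z=\{\bar A=0\}$ is non-empty. It has codimension four by Proposition \ref{propLocalModel}. We keep the notation $S'\se\PP^1_S$, $\Lc$ and $\Qc$ from the proof of Theorem \ref{thmPanel}, and write $\tau\colon S'\to S$ for the projection.

Over $S'$, let $\Ec_1\se\Ec$ be the preimage of the line $\Lc$ in the fibre at $0$. The fibre $\Wc$ of $\Ec_1$ at $0$ sits in a $\ph$-stable exact sequence
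\[
0\to\Qc\to\Wc\to\Lc\to0.
\]
Away from $0$, a $\Gamma_0(\pf^2)$-level structure above the given Iwahori structure is a $\ph$-stable line $\Mc\se\Wc$ different from $\Qc$.

Let $\nu\colon P\to S'$ be the bundle of lines in $\Wc$, with universal line $\Mc$. The stable lines form the zero locus of a section of $\Mc^{-q-1}\otimes\det\Wc$. This contains the divisor $\{\Mc=\Qc\}$, which is the zero locus of a section of $\Mc^{-1}\otimes\Lc$. The residual divisor $W\se P$ is thus defined by a section of $\Mc^{-q}\otimes\Qc$.

After passing to $\Sht^\square_\cf$, the matrix of $\ph$ on $\Wc$ is $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$, where $a,b,c$ are three of the coordinates of $\A_\cf$. In homogeneous coordinates $(u:v)$, the equation of $W$ is
\[
au^q-cuv^{q-1}+bv^q=0.
\]
In $\A^3\times\PP^1$ this equation defines a vector bundle over $\PP^1$. So $W$ is smooth, and its part away from $0$ is dense. Consequently, if $\Bc=\nu_*\Oc_W$, then the normalisation of $S$ at level $\Gamma_0(\pf^2)$ is the spectrum of $\tau_*\Bc$.

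The ideal sheaf sequence of $W$ and duality on $P$ give an exact sequence
\[
0\to\Oc_{S'}\to\Bc\to R^1\nu_*(\Mc^q\otimes\Qc^{-1})=(\Sym^{q-2}\Wc^\vee)^\vee\otimes\Lc\to0.
\]
Hence $\Bc$ is locally free and surjects onto $\Lc^{q-1}=\Oc(1-q)$. The fibre of $\tau$ over a closed point $z\in Z$ is $\PP^1_z$. Since $S$ is affine, $H^2$ vanishes for coherent sheaves on $\PP^1_S$. Therefore $H^1(S',\Bc)$ surjects onto $H^1(\PP^1_z,\Oc(1-q))$, which is non-zero for $q\ge3$.

The scheme $S'$ is smooth, $\tau^{-1}(Z)$ has codimension three in it, and $\tau$ is finite outside $Z$. It follows that
\[
0\ne H^1(S',\Bc)\hookrightarrow H^1(S'\setminus\tau^{-1}(Z),\Bc)=H^1(S\setminus Z,\tau_*\Bc).
\]
If $\tau_*\Bc$ were locally free, the last group would vanish, because $S$ is regular and affine and $Z$ has codimension four.
\end{proof}

\section{The Hecke action and Bruhat--Tits theory}

We show that the coherent cohomology of the tower does not depend on the alcove. In this section $\cf$ denotes an arbitrary alcove.

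Let $\Vc$ be the structure sheaf or, more generally, a vector bundle obtained by tensor operations from the direct image of $\coker(j)$ on the base. It depends only on the restriction of the shtuka to $X\setminus\{0\}$. So it is defined on all the stacks $\Sht_{\ff,K}$, compatibly with the maps between them and with \eqref{eqnTransport}. For a facet $\ff$ and $i\ge0$ we put
\[
H^i_\ff=\varinjlim_{K\se\Lambda_\ff^\times}H^i(\Sht_{\ff,K},\Vc).
\]
There are pullback maps $H^i_\ff\to H^i_{\ff'}$ for $\ff\prec\ff'$, and \eqref{eqnTransport} induces isomorphisms $g_*\colon H^i_\ff\to H^i_{g\ff}$.

Let $\cf$ and $\cf'$ be alcoves with a common face $\ff$ of codimension one. The groups $1+\varpi^n\Lambda_\ff$ are cofinal. So Theorem \ref{thmPanel}(1) and the projection formula show that both maps
\[
H^i_\cf\longleftarrow H^i_\ff\longrightarrow H^i_{\cf'}
\]
are isomorphisms. Composing these, we attach to every gallery $\gamma$ from an alcove $\cf$ to an alcove $\cf'$ an isomorphism $\theta_\gamma\colon H^i_\cf\to H^i_{\cf'}$.

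\begin{lem}
\label{lemResidue}
Let $\ef$ be a facet of codimension two. If $\gamma$ is a closed gallery all of whose alcoves have $\ef$ as a face, then $\theta_\gamma$ is the identity.
\end{lem}

\begin{proof}
It suffices to work at the levels $K=1+J$ with $J=\varpi^n\Lambda_\ef$ and $n\ge1$. By \eqref{eqnOrders}, $J$ is an ideal of $\Lambda_\ff$ contained in $\Pf_\ff$ for every facet $\ff$ with $\ef\prec\ff$. Let $\cf$ be the initial alcove of $\gamma$, let $\pi\colon\Sht_{\cf,K}\to\Sht_\ef$ be the level map, and put $C=R\pi_*\Oc$.

By Theorem \ref{thmPanel}(1), the gallery induces an automorphism $\theta$ of $C$ in the derived category of $\Sht_\ef$. We recover $\theta_\gamma$ from it by tensoring with $\Vc$ and taking cohomology. We show that $\theta=1$.

Let $Z\se\Sht_\ef$ be as in Lemma \ref{lemForget}, and let $\iota\colon U\to\Sht_\ef$ be the inclusion of its complement. Since $\pi$ is finite over $U$, the complex $\iota^*C$ is a torsion-free sheaf. Over the dense open substack $\Sht^\circ_\ef\se U$, all the maps used to define $\theta$ are the identity of $\Sht_K^\circ$. Hence $\iota^*\theta=1$. By the exact triangle
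\[
R\underline{\Gamma}_ZC\to C\to R\iota_*\iota^*C,
\]
the endomorphism $\theta-1$ factors through a map $C\to R\underline{\Gamma}_ZC$.

The stack $\Sht_{\cf,K}$ is Cohen--Macaulay by Theorem \ref{thmNormal}, and $\pi^{-1}(Z)$ has codimension at least three. Thus
\[
R\underline{\Gamma}_ZC=R\pi_*R\underline{\Gamma}_{\pi^{-1}(Z)}\Oc
\]
is concentrated in degrees at least three. On the other hand, the flag variety attached to $\ef$ is either $\PP^1\times\PP^1$ or the variety of full flags in a space of dimension three. In both cases its dimension is at most three, so $C$ is concentrated in degrees at most two by Lemma \ref{lemForget}(2). Every map $C\to R\underline{\Gamma}_ZC$ is therefore zero.
\end{proof}

\begin{thm}
\label{thmHecke}
The isomorphism $\theta_\gamma\colon H^i_\cf\to H^i_{\cf'}$ depends only on $\cf$ and $\cf'$. If we denote it by $\theta_{\cf',\cf}$, then
\[
g\cdot h=\theta_{\cf,g\cf}(g_*h)
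\]
defines a smooth action of $\GL_r(F)$ on $H^i_\cf$. This action extends the geometric action of the stabiliser of $\cf$, and the restriction map $H^i_\cf\to\varinjlim_KH^i(\Sht_K^\circ,\Vc)$ is equivariant.
\end{thm}

\begin{proof}
For $r=1$ there is only one alcove. In general, by construction, a closed gallery whose alcoves share a face of codimension one induces the identity. For $r=2$ the building is a tree, so this proves the first assertion.

Let $r\ge3$. A building is simply $2$-connected as a chamber system \cite[Theorem 4.3]{Ron89}. This means that two galleries with the same ends are related by finitely many moves, each of which replaces a subgallery inside a residue of rank two by another gallery with the same ends in that residue. A residue of rank two consists of the alcoves having a given facet of codimension two as a face. By Lemma \ref{lemResidue}, such a move does not change $\theta_\gamma$.

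It follows that $\theta_{\cf'',\cf'}\theta_{\cf',\cf}=\theta_{\cf'',\cf}$. The maps $g_*$ commute with pullback, so $g_*\theta_{\cf',\cf}=\theta_{g\cf',g\cf}\,g_*$. Together these identities show that the formula defines an action. If $g\cf=\cf$, it reduces to $g\cdot h=g_*h$. In particular, a class coming from level $K$ is fixed by $K$, so the action is smooth. Finally, all pullback maps $H^i_\ff\to H^i_\cf$ are compatible with restriction to the tower $(\Sht^\circ_K)_K$, and hence so are the $\theta_{\cf',\cf}$. This gives the equivariance.
\end{proof}

\end{document}
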